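\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand\Oo{\mathcal O}
\newcommand\mm{\mathfrak m}
\newcommand\Da{\mathfrak D}
\newcommand\Ha{\mathfrak H}
\newcommand\Sa{\mathfrak S}
\newcommand\Ta{\mathfrak T}
\newcommand\Ma{\mathfrak M}
\newcommand\Wa{\mathfrak W}
\newcommand\Pa{\mathfrak P}
\newcommand\Bg{\mathcal B}
\newcommand\Kg{\mathcal K}
\newcommand\MM{\mathbb M}
\newcommand\FF{\mathbb F}
\newcommand\ZZ{\mathbb Z}
\newcommand\smat[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[Branches of arbitrary orders]{Branches of arbitrary orders over local division algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
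We find the shape of the tree of maximal orders containing an arbitrary order in $\MM_2(B)$, where $B$ is any local division algebra. We list all the trees that occur and give a complete invariant for them. As an application, we obtain the optimal bound for the size of an irredundant finite intersection of maximal orders.
\end{abstract}

\maketitle

\section{Introduction}

Fix a central division algebra $B$ of dimension $n^2$ over a non-archimedean local field $K$, of any characteristic, with residue field $\FF_q$. Orders are $\Oo_K$-orders, and they need not have full rank. The maximal orders of $\MM_2(B)$ are the vertices of the Bruhat-Tits tree $\Ta$, a regular tree of valency $q^n+1$ \cite{Serre}. Those containing a given order $\Ha$ span a subtree $\Sa(\Ha)$, the branch of $\Ha$. Branches supply the local data in the selectivity problem for global orders \cite{Eichler}, \cite{AA}.

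For $B=K$ the list of branches is short \cite{Eichler}: tubular neighborhoods of paths, infinite foliages (horoballs), and the whole tree. For non-commutative $B$ the main theorem of M.~Arenas and L.~Arenas-Carmona \cite[Theorem 2.2]{AA} covers one family of orders. Here and below, $B$ is embedded in $\MM_2(B)$ as the ring of scalar matrices.
\begin{quote}
\textit{Let $L\subseteq B$ be a subalgebra with ramification index $e$, residual degree $f$ and centralizer $C$. Then $\Sa(\Oo_L)$ is obtained from the Bruhat-Tits tree of $C$ by cutting every edge into $f$ pieces and gluing a copy of a finite rooted tree of radius at most $n/e$, called a rose, to each original vertex.}
\end{quote}
They compute the roses in \cite[\S5]{AA}, and they regard a list of all branches comparable to the one for fields as extremely unlikely.

Our main result, Theorem \ref{main}, gives the complete list, with no hypothesis on $B$ or on the order. Every branch is isomorphic to the intersection of two explicit trees. The first has one of the shapes found in the field case. The second is defined by a sequence $(f_s,g_s)_{s\geq0}$ of pairs of divisors of $n$, starting at $(n,1)$. The sequences that occur are exactly those in which $g_s$ divides $g_{s+1}$, and
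$$f_{s+1}=\gcd(f_s,s)\qquad\text{whenever }(f_{s+1},g_{s+1})\neq(f_s,g_s).$$
We also decide when two branches are isomorphic. The statement needs some notation, so it is left to \S\ref{s2}. The theorem quoted above corresponds to sequences that change only at $s=0$ and $s=n/e$ (Example \ref{exL}). We now state three applications.

The first one concerns rings of integers of subalgebras that cannot be conjugated into $B$. Unramified maximal subfields were treated by B.~Linowitz and T.~Shemanske \cite{LS}, and most maximal subfields of $\MM_2(B)$ in \cite[Theorem 1.1]{AA}. J.~Xie has recently dealt with all separable maximal subfields, for matrices of any size \cite[Prop.~2.10]{Xie}. In the following result $L$ need not be maximal, separable or commutative. We write $\Ta/f$ for the tree obtained by cutting each edge of $\Ta$ into $f$ edges of length one.

\begin{theorem}\label{thdiv}
Let $L\subseteq\MM_2(B)$ be a division $K$-subalgebra that does not embed into $B$. Let $e$ and $f$ be its ramification index and residual degree over $K$.
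\begin{enumerate}
\item If $f\nmid n$, then $\Sa(\Oo_L)$ is a single vertex.
\item If $f\mid n$, then $\Sa(\Oo_L)$ is isomorphic to the ball of radius $n/e$ in $\Ta/f$ around the midpoint of an edge of $\Ta$.
\end{enumerate}
\end{theorem}

The other two applications extend a theorem of F.-T.~Tu \cite{Tu} (see also \cite[\S7]{Boly}):
\begin{quote}
\textit{Three maximal orders suffice to express any finite intersection of maximal orders in $\MM_2(K)$.}
\end{quote}
Let $t(B)$ be the least number that can replace three in this statement for $\MM_2(B)$. It is shown in \cite[Theorem 1.2]{AA} that three is not enough when $n>1$, and the existence of $t(B)$ is left open there. Write $\Omega(d)$ for the number of prime factors of $d$, counted with multiplicity.

\begin{theorem}\label{thhelly}
Every finite family of maximal orders in $\MM_2(B)$ has a subfamily with at most $2\Omega(n)+3$ members and the same intersection. This bound is optimal for every $B$.
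\end{theorem}

In particular $t(B)$ exists. Its definition allows maximal orders from outside the original family, and its size is governed by a different function, namely
$$\nu(n)=\max\{\Omega(d)\ :\ d\mid n^2,\ d<n\}.$$

\begin{theorem}\label{thtu}
If $n>1$, then
$$\max\{5,\ \nu(n)+2\}\leq t(B)\leq \nu(n)+5.$$
In particular $t(B)=5$ when $n$ is prime, and $t(B)$ is unbounded as $n$ varies.
\end{theorem}

For composite $n$ this leaves at most four possible values, and we do not decide among them. We do not consider buildings of higher rank.

The proofs rest on the centralizers of an order of $B$ modulo the powers of the maximal ideal. For a single element, approximate centralizers are a familiar tool in representation theory \cite[\S1.4]{BK}, \cite{Corwin}, and for the rings $\Oo_L$ they appear in \cite[\S5]{AA}. We study them in the associated graded algebra, in the spirit of \cite{TW}. This requires no assumption on wild ramification.

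\section{Balls, types and windows}\label{s2}

Let $v$ be the valuation of $B$ with $v(B^*)=\ZZ$, and let $\mm$ be the maximal ideal of $\Oo_B$. We fix an unramified subfield $K_n\subseteq B$ of degree $n$ and a uniformizer $\pi$ of $B$, such that $\pi^n=\pi_K$ is a uniformizer of $K$ and $\sigma(\lambda)=\pi\lambda\pi^{-1}$ generates $\mathrm{Gal}(K_n/K)$ \cite[\S14]{Reiner}. The induced automorphism of $\Oo_B/\mm=\FF_{q^n}$ is also denoted by $\sigma$. For $d\mid n$, let $\zeta_d\in K_n$ be a root of unity of order $q^d-1$. We put $[a,b]=ab-ba$, $\pi^\infty=0$ and $\mm^\infty=0$.

We use the description of $\Ta$ by balls in \cite[\S3]{AA}. The vertices are the balls $V_z^{[r]}=z+\mm^r$, for $z\in B$ and $r\in\ZZ$, and $V_z^{[r]}$ is joined to $V_z^{[r-1]}$. The maximal order $\Da_V$ of $V=V_z^{[r]}$ is the endomorphism ring of the right lattice
$$\Lambda_V=\binom{z}{1}\Oo_B+\binom{\pi^r}{0}\Oo_B.$$
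The ends of $\Ta$ form the set $B\cup\{\infty\}$, on which $\mathrm{GL}_2(B)$ is triply transitive \cite[proof of Lemma 4.2]{AA}. The vertices $V_0^{[r]}$ form the \emph{standard path}. We call $r$ the \emph{level} of $V_z^{[r]}$, while $w=\min\{v(z),r\}$ is its \emph{foot} and $h=r-w$ is its \emph{height}. Thus $V_0^{[w]}$ is the nearest vertex of the standard path, and it lies at distance $h$.

For $\alpha,\beta,\gamma\in\ZZ\cup\{\infty\}$ with $\alpha+\beta\geq0$ and $\gamma\geq0$, the \emph{window} $\Wa(\alpha,\beta,\gamma)$ is the subtree defined by
\begin{equation}\label{window}
h-w\leq\alpha,\qquad h+w\leq\beta,\qquad h\leq\gamma.
\end{equation}

Each $z\in B$ has a unique expansion $z=\sum_k\hat x_k\pi^k$, where $\hat x_k\in K_n$ is the Teichm\"uller representative of $x_k\in\FF_{q^n}$, and $x_k=0$ for $k\ll0$. We identify $V_z^{[r]}$ with the word $(x_k)_{k<r}$. Its neighbor of level $r-1$ is obtained by erasing the last digit.

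A \emph{type} is a sequence $\tau=(f_s,g_s)_{s\geq0}$ of pairs of positive divisors of $n$, with $(f_0,g_0)=(n,1)$, such that for every $s\geq0$ either $(f_{s+1},g_{s+1})=(f_s,g_s)$ or
\begin{equation}\label{rule}
f_{s+1}=\gcd(f_s,s)\quad\text{and}\quad g_s\mid g_{s+1}.
\end{equation}
We call $s$ a \emph{jump} if $(f_{s+1},g_{s+1})\neq(f_s,g_s)$. There are at most $2\Omega(n)$ jumps. The \emph{model} $\Ma(\tau)$ is the subtree formed by the words $(x_k)_{k<r}$, of any level $r$, that satisfy
$$x_k\in\FF_{q^{f_{r-k}}}\ \text{ if }g_{r-k}\mid k,\qquad\qquad x_k=0\ \text{ if }g_{r-k}\nmid k.$$

Given an order $R\subseteq B$ and $s\geq0$, consider the group
$$A_s(R)=\{z\in B^*\ :\ zaz^{-1}\equiv a \pmod{\mm^s}\ \text{ for all }a\in R\}.$$
We show in \S\ref{s3} that $v(A_s(R))=g_s\ZZ$, and that the residues of the units in $A_s(R)$ form the group $\FF_{q^{f_s}}^*$, for some divisors $f_s$ and $g_s$ of $n$. We put $\tau(R)=(f_s,g_s)_{s\geq0}$.

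Finally, we define an invariant of an abstract tree $\Sa$. An \emph{axis} of $\Sa$ is a path $\Pa\subseteq\Sa$, finite or infinite, with the following property: if $V$ is a vertex of $\Sa$ and $V'$ is the nearest vertex of $\Pa$, then the distance from $V'$ to $V$ is at most the distance from $V'$ to any endpoint of $\Pa$. A longest path in a finite tree is an axis, and so is any doubly infinite path. Number the vertices of $\Pa$ consecutively by an interval $I\subseteq\ZZ$. For $w\in I$ and $h\geq1$, let $N(w,h)$ be the number of edges outside $\Pa$ that are the first edge of a path of length $h$ in $\Sa$ starting at vertex number $w$. The pair $(I,N)$, up to renumberings $w\mapsto\pm w+c$, is the \emph{profile} of $\Sa$ along $\Pa$.

\begin{theorem}\label{main}
Let $B$ be a central division algebra of dimension $n^2$ over a local field $K$.
\begin{enumerate}
\item For every order $R\subseteq B$ the sequence $\tau(R)$ is a type. Some automorphism of $\Ta$ fixing the standard path pointwise takes $\Sa(R)$ onto $\Ma(\tau(R))$.
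\item For every order $\Ha\subseteq\MM_2(B)$ there are an order $R\subseteq B$ and a window $\Wa$ such that $\Sa(\Ha)$ is $\mathrm{GL}_2(B)$-conjugate to $\Sa(R)\cap\Wa$. Hence $\Sa(\Ha)\cong\Ma(\tau(R))\cap\Wa$.
\item Conversely, $\Ma(\tau)\cap\Wa$ is the branch of an order, for every type $\tau$ and every window $\Wa$.
\item Every branch has an axis, and its profile does not depend on the axis. Two branches are isomorphic if and only if they have the same profile, and then an automorphism of $\Ta$ takes one onto the other. The profile of $\Ma(\tau)\cap\Wa(\alpha,\beta,\gamma)$ is given by $I=[-\alpha,\beta]\cap\ZZ$ and
\begin{equation}\label{profile}
N(w,h)=\begin{cases}q^{f_h}-1&\text{if $g_h\mid w$ and \eqref{window} holds,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}
\end{enumerate}
\end{theorem}

When $n=1$ there is only one type, and its model is $\Ta$. The branches are then the conjugates of the windows, which is the classification in \cite{Eichler}.

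\section{Approximate centralizers and the geometry of branches}\label{s3}

We write $e_{ij}$ for the matrix units.

\begin{lemma}\label{member}
Let $V=V_z^{[r]}$ have foot $w$ and height $h$.
\begin{enumerate}
\item We have $be_{12}\in\Da_V$ if and only if $v(b)\geq h+w$, and $ce_{21}\in\Da_V$ if and only if $v(c)\geq h-w$. Each of $ae_{11}$ and $ae_{22}$ is in $\Da_V$ if and only if $v(a)\geq h$.
\item We have $\smat ab0d\in\Da_V$ if and only if $a,d\in\Oo_B$ and $az+b-zd\in\mm^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The projections of $\Lambda_V$ to the two coordinate axes are $\mm^w$ and $\Oo_B$, and its intersections with them are $\mm^r$ and $\mm^h$. This gives (1). For (2), note that the matrix sends $\binom{\pi^r}0$ to $\binom{a\pi^r}0$, and $\binom z1$ to $\binom z1d+\binom{az+b-zd}0$.
\end{proof}

Let $\Bg=\bigoplus_{k\in\ZZ}\Bg_k$, with $\Bg_k=\mm^k/\mm^{k+1}$, be the graded algebra of $B$. The \emph{leading term} of $z\in B^*$ is its class $\bar z\in\Bg_{v(z)}$, and $z$ is called a lift of $\bar z$. Thus $\Bg=\FF_{q^n}[\bar\pi^{\pm1}]$ with $\bar\pi\lambda=\sigma(\lambda)\bar\pi$, and its center is $\Kg=\FF_q[\bar\pi^{\pm n}]$. By a subalgebra of $\Bg$ we always mean a graded subring $G=\bigoplus_kG_k$ containing $\Kg$.

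In a subalgebra, $G_0$ is a field $\FF_{q^f}$ with $f\mid n$. A non-zero $x\in G_k$ is invertible in $G$, since $x^n\bar\pi^{-nk}\in G_0$. Hence $G_k$ is a line over $G_0$ when $k$ is a multiple of a certain divisor $g$ of $n$, and is zero otherwise. We write $f=f(G)$ and $g=g(G)$, and we call $\dim G=fn/g$ the dimension of $G$. If $G\subsetneq H$, then $\dim G$ is a proper divisor of $\dim H$, which divides $n^2$. For any positive multiple $m$ of $g(G)$ and any $k$, we have
\begin{equation}\label{period}
\sum_{i=1}^{m}\dim_{\FF_q}G_{k+i}=\frac mn\dim G.
\end{equation}
Let $C(G)$ denote the centralizer of $G$ in $\Bg$. The next lemma is the graded double centralizer theorem, in the explicit form that we need.

\begin{lemma}\label{cent}
We have $f(C(G))=g(G)$ and $g(C(G))=f(G)$. In particular $\dim G\cdot\dim C(G)=n^2$ and $C(C(G))=G$.
\end{lemma}

\begin{proof}
Write $G=G_0[x^{\pm1}]$, with $x$ of degree $g$. A non-zero element of $\Bg_k$ commutes with $G_0$ if and only if $f\mid k$. In that case conjugation by $x$ is a $\sigma^g$-semilinear map of the line $\Bg_k$. Its $(n/g)$-th power is the identity, because $x^{n/g}\in G_0\bar\pi^n$. By Hilbert's Theorem 90 its fixed points form a line over $\FF_{q^g}$.
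\end{proof}

Let $Z$ be a finite subset of $B\times\ZZ$. For $y\in B$ put
$$\omega_Z(y)=\min_{(z,r)\in Z}\big(v([y,z])-r\big)\in\ZZ\cup\{\infty\}.$$
This function is continuous, is infinite on $K$, and satisfies
\begin{align*}
\omega_Z(y+y')&\geq\min\{\omega_Z(y),\ \omega_Z(y')\},\\
\omega_Z(yy')&\geq\min\{\omega_Z(y)+v(y'),\ v(y)+\omega_Z(y')\}.
\end{align*}
For $s\in\ZZ$, let $G^s(Z)_k$ be the image in $\Bg_k$ of the group
$$U(k,s)=\{y\in\mm^k\ :\ \omega_Z(y)\geq k+s\}.$$
By the two inequalities, $G^s(Z)=\bigoplus_kG^s(Z)_k$ is a subalgebra. It decreases as $s$ grows.

For an order $R\subseteq B$ we apply this to the pairs $(a,0)$, where $a$ runs over a finite set of generators of the $\Oo_K$-algebra $R$, and we write $\omega_R$ and $G^s(R)$. Then $\omega_R(z)=\min_{a\in R}v([z,a])$, and Lemma \ref{member} gives
\begin{equation}\label{crit}
V_z^{[r]}\in\Sa(R)\iff\omega_R(z)\geq r.
\end{equation}
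The non-zero homogeneous elements of $G^s(R)$ are the leading terms of the elements of $A_s(R)$. Hence $\tau(R)$ is well defined, with $f_s=f(G^s(R))$ and $g_s=g(G^s(R))$. Note that $G^0(R)=\Bg$, that $G^s(R)$ depends only on $R+\mm^s$, and that it commutes with $\bar a$ for every $a\in R$ with $v(a)<s$.

\begin{lemma}\label{jump}
Let $Z\subseteq B\times\ZZ$ be finite, and let $R\subseteq B$ be an order.
\begin{enumerate}
\item If $G^{s+1}(Z)\neq G^s(Z)$, then $f(G^{s+1}(Z))$ divides $r+s$ for some $(z,r)\in Z$.
\item The sequence $\tau(R)$ is a type.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t\in\ZZ$, and let $f$ divide $f(G^t(Z))$. The closed subring $U(0,t)$ of $\Oo_B$ contains a root of unity $\eta$ of order $q^f-1$. Indeed, we can take $\eta=\lim_iu^{q^{fi}}$, where the residue of $u\in U(0,t)$ generates $\FF_{q^f}^*$. The field $F=K(\eta)$ is unramified of degree $f$, and $\Oo_F\subseteq U(0,t)$.

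The idempotents of $\Oo_F\otimes_{\Oo_K}\Oo_F\cong\Oo_F^f$ give a decomposition
$$B=\bigoplus_{i\in\ZZ/f\ZZ}B_i,\qquad B_i=\{b\in B\ :\ b\eta=\eta_ib\},$$
where $\eta_i\in F$ is the conjugate of $\eta$ with residue $\sigma^i(\bar\eta)$. The projections $z\mapsto z_i$ preserve every $\Oo_F$-sub-bimodule of $B$. A non-zero element of $B_i$ has valuation congruent to $i$ modulo $f$. We have $[\eta,z]=\sum_i(\eta-\eta_i)z_i$, and $\eta-\eta_i$ is a unit for $i\neq0$. Therefore
\begin{equation}\label{eigen}
v([\eta,z])=v(z-z_0),\quad\text{and this value is not in }f\ZZ.
\end{equation}

For (1), take $t=s+1$ and $f=f(G^{s+1}(Z))$, and suppose that $f\nmid r+s$ for all $(z,r)\in Z$. Let $x\in G^s(Z)_k$ be non-zero. Since $U(k,s)$ is an $\Oo_F$-bimodule, $x$ has a lift $y\in U(k,s)\cap B_k$. For $(z,r)\in Z$ we have $z-z_0\in\mm^{r+s+1}$ by \eqref{eigen}, whence
$$[y,z]\equiv[y,z_0]\pmod{\mm^{k+r+s+1}}.$$
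Now $[y,z_0]$ lies in $B_k\cap\mm^{k+r+s}$, which is contained in $\mm^{k+r+s+1}$ because $f\nmid r+s$. So $y\in U(k,s+1)$. This proves that $G^s(Z)=G^{s+1}(Z)$.

For (2), the relations $f_{s+1}\mid f_s$ and $g_s\mid g_{s+1}$ are clear, and (1) shows that $f_{s+1}\mid s$ whenever the pair changes. It remains to see that $f=\gcd(f_s,s)$ divides $f_{s+1}$. Take $\eta$ as above with $t=s$, so that $\omega_R(\eta)\geq s$. As $f\mid s$, it follows from \eqref{eigen} that $\omega_R(\eta)\geq s+1$. Hence $\bar\eta\in G^{s+1}(R)$.
\end{proof}

The lifts of a non-zero $x\in\Bg_k$ form a compact set, so we can choose a lift $\ell(x)$ on which $\omega_R$ is maximal. We call it a \emph{best lift}, and we put $\ell(0)=0$. Then $\omega_R(\ell(x))\geq k+s$ if and only if $x\in G^s(R)$.

\begin{lemma}\label{digits}
Each $z\in B$ has a unique expansion $z=\sum_k\ell(y_k)$ with $y_k\in\Bg_k$, and $y_k=0$ for $k\ll0$. Two elements are congruent modulo $\mm^r$ if and only if their digits $y_k$ agree for $k<r$. Furthermore, $V_z^{[r]}\in\Sa(R)$ if and only if $y_k\in G^{r-k}(R)$ for all $k<r$.
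\end{lemma}

\begin{proof}
The first two assertions follow by successive approximation. If the condition on the digits holds, then $\omega_R(\ell(y_k))\geq r$ for $k<r$. Since $\omega_R\geq r$ on $\mm^r$, we get $\omega_R(z)\geq r$, and \eqref{crit} applies. Conversely, assume that $\omega_R(z)\geq r$ and $k=v(z)<r$. Then $y_k=\bar z\in G^{r-k}(R)$, so $\omega_R(z-\ell(y_k))\geq r$. We repeat the argument with $z-\ell(y_k)$, whose valuation is larger.
\end{proof}

The next lemma reduces an arbitrary order of $\MM_2(B)$ to an order of $B$.

\begin{lemma}\label{reduce}
Every branch $\Sa=\Sa(\Ha)$ has an axis. Given any oriented axis $\Pa$, we can conjugate $\Ha$ so that
$$\Sa=\Sa(R)\cap\Wa(\alpha,\beta,\gamma)$$
for some order $R\subseteq B$, while $\Pa$ consists of the vertices $V_0^{[w]}$ with $-\alpha\leq w\leq\beta$, oriented by increasing $w$.
\end{lemma}

\begin{proof}
An axis exists if $\Sa$ is finite or has at least two ends. Otherwise $\Sa$ has exactly one end, and we can assume that it is $\infty$. Then $\Ha$ is spanned by finitely many matrices $\smat{a_i}{b_i}0{d_i}$. Suppose that the levels in $\Sa$ are not bounded above. By Lemma \ref{member}, the vector $(b_i)_i$ is then in the closure of the image of the $K$-linear map $z\mapsto(zd_i-a_iz)_i$. This image is closed, and a preimage $z$ is a second end of $\Sa$, a contradiction. So $\Sa$ has a vertex of maximal level, and the ray from it to $\infty$ is an axis.

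Now let $\Pa$ be any oriented axis. After a conjugation it is the part of the standard path given by $-\alpha\leq w\leq\beta$. The definition of an axis says that $\Sa\subseteq\Wa(\alpha,\beta,\infty)$. Since $\Pa\subseteq\Sa$, each $\smat abcd\in\Ha$ has $a,d\in\Oo_B$, $b\in\mm^\beta$ and $c\in\mm^\alpha$. By Lemma \ref{member}, $be_{12}$ and $ce_{21}$ belong to every maximal order in $\Wa(\alpha,\beta,\infty)$. Hence a vertex $V_z^{[r]}$ of this window is in $\Sa$ if and only if
\begin{equation}\label{linear}
az-zd\in\mm^r\quad\text{for all }\smat abcd\in\Ha.
\end{equation}

Let $\gamma$ be the supremum of the heights in $\Sa$. We claim that there is $u\in B^*$ with $u^{-1}au-d\in\mm^\gamma$ for all the matrices in $\Ha$. For $\gamma=0$ this is trivial. For $0<\gamma<\infty$ it follows from \eqref{linear}, applied to a vertex $V_u^{[r]}\in\Sa$ of height $\gamma$. For $\gamma=\infty$ we take vertices of increasing heights and pass to a limit in the compact group $B^*/K^*$.

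Conjugation by $\mathrm{diag}(u^{-1},1)$ translates the standard path along itself. So, after changing $\alpha$ and $\beta$, we can assume that $u=1$. Then $(d-a)e_{22}$ belongs to every maximal order in $\Wa(\alpha,\beta,\gamma)$. On this window, which contains $\Sa$, condition \eqref{linear} becomes $[a,z]\in\mm^r$. We take for $R$ the order generated by the entries $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) By Lemma \ref{jump}, $\tau(R)$ is a type. For each $k$, the finite groups $G^s(R)_k$ decrease with $s$, so some non-zero $t_k\in\Bg_k$ lies in all those that are non-zero. Then $G^s(R)_k$ equals $\FF_{q^{f_s}}t_k$ if $g_s\mid k$, and is zero otherwise. By Lemma \ref{digits}, the map
$$\sum_k\ell(x_kt_k)\longmapsto\sum_k\hat x_k\pi^k\qquad(x_k\in\FF_{q^n})$$
is a bijective isometry of $B$ fixing $0$, and the induced automorphism of $\Ta$ takes $\Sa(R)$ onto $\Ma(\tau(R))$.

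(2) This follows from Lemma \ref{reduce} and (1), because an automorphism fixing the standard path pointwise preserves every window.

(3) Let $R$ be the order generated by $\pi^k$ and $\zeta_{g_{k+1}}\pi^k$, where $k$ runs over the jumps of $\tau$. By \eqref{rule}, $f_s$ is the greatest common divisor of $n$ and the jumps $k<s$. So the leading terms of the generators with $k<s$ generate the subalgebra $\FF_{q^{g_s}}[\bar\pi^{\pm f_s}]$. Therefore $G^s(R)$ is contained in its centralizer $\FF_{q^{f_s}}[\bar\pi^{\pm g_s}]$. On the other hand, $\zeta_{f_s}$ and $\pi^{g_s}$ commute with these generators, and the remaining generators are in $\mm^s$. Hence $\zeta_{f_s},\pi^{g_s}\in A_s(R)$.

It follows that $\tau(R)=\tau$, and that the monomials $\hat x\pi^k$ are best lifts. By Lemma \ref{digits}, $\Sa(R)=\Ma(\tau)$. By Lemma \ref{member}, the non-empty tree $\Ma(\tau)\cap\Wa(\alpha,\beta,\gamma)$ is the branch of the order generated by $R$, $\pi^\alpha e_{21}$, $\pi^\beta e_{12}$ and $\pi^\gamma e_{11}$.

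(4) Let $\Pa$ be an oriented axis of a branch $\Sa$. By Lemma \ref{reduce} and (1), after an automorphism of $\Ta$ we have $\Sa=\Ma(\tau)\cap\Wa(\alpha,\beta,\gamma)$, and $\Pa$ is the part of the standard path indexed by $I=[-\alpha,\beta]\cap\ZZ$. For $w\in\ZZ$ and $h\geq1$, put $D(w,h)=\FF_{q^{f_h}}$ if $g_h\mid w$ and \eqref{window} holds, and $D(w,h)=0$ otherwise. These are additive groups that decrease with $h$. If $(w,r-w)$ satisfies \eqref{window}, so does $(k,r-k)$ for $w\leq k\leq r$. Hence the vertices of $\Sa$ are the words
\begin{equation}\label{words}
(x_k)_{k<r}\quad\text{with }r\in I\text{ and }x_k\in D(k,r-k)\text{ for all }k<r.
\end{equation}
This gives $N(w,h)=|D(w,h)|-1$, which is \eqref{profile}. A subfield of $\FF_{q^n}$ is determined by its cardinality, and shifting all indices is an automorphism of $\Ta$. Thus, by \eqref{words}, the profile along $\Pa$ determines $\Sa$ up to an automorphism of $\Ta$.

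It remains to compare $\Pa$ with a second axis $\Pa'$. An axis is finite, a ray or doubly infinite according to whether $\Sa$ has no end, one end or several. Suppose first that $\Pa$ and $\Pa'$ share an extremity, that is, an endpoint or an end. Orient $\Pa$ so that this extremity is $V_0^{[-\alpha]}$, or the end $\infty$ if $\alpha=\infty$. The other extremity of $\Pa'$ is then a word $(y_k)_{k<\beta}$ of level $\beta$, which is an infinite word if $\beta=\infty$. We have $y_k\in D(k,r-k)$ whenever $k<r\leq\beta$. So $(x_k)_{k<r}\mapsto(x_k+y_k)_{k<r}$ is an automorphism of $\Sa$ taking $\Pa$ to $\Pa'$, and the profiles agree.

In general, some third axis shares an extremity with each of $\Pa$ and $\Pa'$. This is clear for infinite axes. For finite ones it holds because, in a finite tree, the greatest distance from any vertex is attained at an endpoint of any given longest path.
\end{proof}

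\section{Proof of Theorem \ref{thhelly}}\label{s4}

Let $X$ be a finite set of at least three vertices. As in the field case \cite{Tu}, we begin with three extremal members of $X$. Choose two at maximal distance, and a third as far as possible from the path joining them. By triple transitivity we can assume that these \emph{base vertices} are
$$V_0^{[-\alpha]},\quad V_0^{[\beta]},\quad V_1^{[\gamma]},\qquad\text{with }\alpha\geq\beta\geq\gamma\geq0.$$
Then $X\subseteq\Wa=\Wa(\alpha,\beta,\gamma)$.

From now on a pair $(z,r)$ also stands for the vertex $V_z^{[r]}$. For a finite set of pairs $Z\subseteq\Wa$, define the order
$$R(Z)=\{a\in\Oo_B\ :\ [a,z]\in\mm^r\text{ for all }(z,r)\in Z\}.$$
By Lemma \ref{member}, the intersection of the maximal orders of $Z$ and of the three base vertices is
$$\Ha(Z)=\left\{\smat abcd\ :\ a\in R(Z),\ b\in\mm^\beta,\ c\in\mm^\alpha,\ d-a\in\mm^\gamma\right\},$$
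and we have
\begin{equation}\label{normal}
\Sa(\Ha(Z))=\Sa(R(Z))\cap\Wa.
\end{equation}
We write $Z_X$ for a set of $|X|-3$ pairs representing the members of $X$ other than the base vertices. We call these data a \emph{normal form} of $X$.

\begin{proof}[Proof of Theorem \ref{thhelly}]
For the bound, it suffices to find $Z\subseteq Z_X$ with $|Z|\leq2\Omega(n)$ and $R(Z)=R(Z_X)$. Start with $Z_0=\emptyset$. Given $Z_j$, put $R_j=R(Z_j)$. Define the defect of $(z,r)\in Z_X$ as the least $h\geq0$ for which we can write
$$z=z'+y,\qquad\omega_{R_j}(z')\geq r,\qquad y\in\mm^{r-h}.$$
If all defects vanish, then $R_j=R(Z_X)$ and we stop. Otherwise we get $Z_{j+1}$ by adding a pair $(z,r)$ of largest defect $h_j$.

Write $z=z'+y$ as above for this pair. By minimality, $v(y)=r-h_j$ and $\bar y\notin G^{h_j}(R_j)$, since otherwise we could add a best lift of $\bar y$ to $z'$. However $\omega_{R_{j+1}}(y)\geq r$, so $\bar y\in G^{h_j}(R_{j+1})$. As $R_{j+1}\subseteq R_j$, defects cannot increase, and $h_{j+1}\leq h_j$. We obtain a chain
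$$G^{h_0}(R_0)\subsetneq G^{h_0}(R_1)\subseteq G^{h_1}(R_1)\subsetneq G^{h_1}(R_2)\subseteq\cdots.$$
The dimensions form a chain of divisors of $n^2$, so the process stops after at most $2\Omega(n)$ steps.

For optimality, let $m=\Omega(n)$, and choose a chain of divisors $1=d_0,d_1,\dots,d_m=n$ with prime quotients. For $1\leq i\leq m$ put
$$z_i=\zeta_{d_i},\qquad a_i=\pi^{d_{i-1}},\qquad z_{m+i}=\pi^{n/d_i},\qquad a_{m+i}=\zeta_{n/d_{i-1}}.$$
For $1\leq i\leq2m$, the element $a_i$ commutes with $z_1,\dots,z_{i-1}$, while $\bar a_i$ does not commute with $\bar z_i$. Put $h_i=(2m+1-i)n$, and multiply $a_i$ by a power of $\pi_K$ so that $h_i-n\leq v(a_i)<h_i$. Let $V_i$ be the ball of height $h_i$ with center $z_i$. Add to these the three base vertices with $\gamma=2mn+1$ and $\alpha=\beta=\gamma+n$.

By Lemma \ref{member}, $a_i$ belongs to all these $2m+3$ maximal orders except that of $V_i$. Likewise, $\pi^{\alpha-1}e_{21}$, $\pi^{\beta-1}e_{12}$ and $\pi^{\gamma-1}e_{11}$ belong to all of them except the first, second and third base vertex, respectively. Hence no member of the family can be removed.
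\end{proof}

\section{On double centralizers}\label{s5}

To prove Theorem \ref{thtu} we need to recover the size of $R(Z)$ from its type. We do this with an approximate double centralizer theorem, Lemma \ref{lift}. The first step is the graded form of the Skolem-Noether theorem for derivations.

\begin{lemma}\label{inner}
Let $G$ be a subalgebra of $\Bg$. Every $\Kg$-linear derivation $\delta:G\to\Bg$ that is homogeneous of degree $j$ has the form $[y,\cdot\,]$ with $y\in\Bg_j$.
\end{lemma}

\begin{proof}
Put $f=f(G)$ and $g=g(G)$. Let $\mu$ generate the group $G_0^*$, and let $x\in G_g$ be non-zero.

If $f\nmid j$, the map $y\mapsto[y,\mu]=(\sigma^j(\mu)-\mu)y$ is a bijection of $\Bg_j$, so we can assume that $\delta(\mu)=0$. Applying $\delta$ to $x\mu=\sigma^g(\mu)x$ gives $\sigma^{g+j}(\mu)\delta(x)=\sigma^g(\mu)\delta(x)$. Hence $\delta=0$.

If $f\mid j$, then $\delta(\mu)$ commutes with $\mu$, and the equation $\mu^{q^f}=\mu$ gives $\delta(\mu)=0$. Write $\delta(x)=cx$ with $c\in\Bg_j$. From $\delta(x^{n/g})=0$ we get $\sum_{0\leq i<n/g}x^icx^{-i}=0$. By the proof of Lemma \ref{cent}, $\Bg_j$ can be identified with $\FF_{q^n}$ so that conjugation by $x$ becomes $\sigma^g$. The additive Theorem 90 gives $c=y-xyx^{-1}$ with $y\in\Bg_j$, and then $\delta=[y,\cdot\,]$.
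\end{proof}

For an order $R\subseteq B$ and $k\geq0$, put $\Gamma^k=C(G^{k+1}(R))$. These subalgebras increase with $k$, and Lemma \ref{cent} gives
\begin{equation}\label{gamma}
f(\Gamma^k)=g_{k+1},\qquad g(\Gamma^k)=f_{k+1}.
\end{equation}

\begin{lemma}\label{lift}
Every non-zero $x\in\Gamma^k$ of degree $d$ has a lift $a$ such that $v([a,z])\geq\omega_R(z)+d-k$ for all $z\in B$.
\end{lemma}

\begin{proof}
Put $c=d-k$. Say that $a\in B$ is $m$-good if
$$v([a,z])\geq c+\min\{\omega_R(z),\ v(z)+m\}\quad\text{for all }z\in B.$$
The $m$-good elements form a closed additive group. It contains $\mm^{c+m}$ and decreases with $m$.

Let $a$ be $m$-good, and let $z\in\mm^i$ satisfy $\omega_R(z)\geq i+m+1$. Then $[a,z]$ lies in $\mm^{c+m+i}$, and it lies in $\mm^{c+m+i+1}$ if $z\in\mm^{i+1}$. So $[a,\cdot\,]$ induces a $\Kg$-linear derivation $\delta_a:G^{m+1}(R)\to\Bg$ of degree $c+m$. If $\delta_a=0$, then $a$ is $(m+1)$-good.

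Any lift $a$ of $x$ is $k$-good, and for $m=k$ we have $\delta_a=[x,\cdot\,]=0$. So $a$ is $(k+1)$-good. If a lift $a$ is $m$-good with $m>k$, Lemma \ref{inner} allows us to make $\delta_a$ vanish by subtracting from $a$ an element of $\mm^{c+m}\subseteq\mm^{d+1}$. These corrections converge to a lift that is $m$-good for every $m$.
\end{proof}

For a finite set of pairs $Z$, put $E^k(Z)=G^{-k}(Z)$. This subalgebra is spanned by the leading terms of the elements $a$ satisfying
$$v([a,z])\geq v(a)+r-k\quad\text{for all }(z,r)\in Z.$$
For an additive group $P\subseteq B$, let $\mathrm{gr}_kP$ be the image of $P\cap\mm^k$ in $\Bg_k$. For $k\geq0$ we have the following facts.
\begin{itemize}
\item[(a)] $E^k(Z)$ increases with $k$, and it is unchanged if we alter $z$ by an element of $\mm^{r-k}$ in a pair $(z,r)$. Pairs of height at most $k$ can be ignored. If $(z,r)\in Z$ has height greater than $k$, then $E^k(Z)$ commutes with $\bar z$.
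\item[(b)] $\mathrm{gr}_kR(Z)=E^k(Z)_k$.
\item[(c)] If $Z\subseteq\Sa(R)$, then $\Gamma^k\subseteq E^k(Z)$. If $R=R(Z)$, then also $\mathrm{gr}_kR=E^k(Z)_k=\Gamma^k_k$.
\end{itemize}
Facts (a) and (b) are immediate from the definitions. The inclusion in (c) is Lemma \ref{lift}. The equality follows from it and (b), because $G^{k+1}(R)$ commutes with $\mathrm{gr}_kR$.

\begin{proposition}\label{lower}
If $d\mid n^2$ and $4d\leq n$, then $t(B)\geq\Omega(d)+4$.
\end{proposition}

\begin{proof}
We start with a constraint on the levels in any set $Z$ with $R(Z)=R$. Suppose that $0\leq k<k'$ and
\begin{equation}\label{need}
\Gamma^k_k\neq\Gamma^{k'}_k.
\end{equation}
By (c), $E^k(Z)_k=\Gamma^k_k\subsetneq\Gamma^{k'}_k\subseteq E^{k'}(Z)_k$. So $E^j(Z)\neq E^{j+1}(Z)$ for some $j$ with $k\leq j<k'$. By Lemma \ref{jump}(1), $f(E^j(Z))$ divides $r-j-1$ for some $(z,r)\in Z$. By (c) and \eqref{gamma}, it is a multiple of $g_{j+1}$. Hence
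\begin{equation}\label{active}
r-1\equiv j\pmod{g_{j+1}}\quad\text{for some $(z,r)\in Z$ and some $j\in[k,k')$}.
\end{equation}

We now build a type for which many such intervals are disjoint modulo $g_1$. Put $a=\gcd(d,n)$, $b=d/a$ and $g=n/b$. Then $b\mid a$ and $g\geq4a$. Put $m=\Omega(a)$ and $M=\Omega(d)+1$. Let $c_0=n$, and choose a descending chain of divisors $a=c_1,c_2,\dots,c_{m+1}=1$ with prime quotients. For $1\leq i\leq m+1$, put $u_i=3$ if $c_{i-1}=2c_i$, and $u_i=2$ otherwise. Define
$$[p_i,p_i')=\begin{cases}[-u_ic_i,\,-c_i)&\text{if $i$ is odd,}\\ [c_i,\,u_ic_i)&\text{if $i$ is even.}\end{cases}$$
Then $\gcd(c_{i-1},p_i')=c_i$, while $c_i\mid p_i$ and $c_{i-1}\nmid p_i$. Since $u_1=2$ and $c_i\geq4c_{i+2}$, these intervals are disjoint and lie in $[-2a,3a/2)$. For $m+1<i\leq M$, put $p_i=2a-(i-m-1)$ and $p_i'=p_i+1$. As $\Omega(b)\leq\Omega(a)\leq a/2$, these further intervals lie in $[3a/2,2a)$. Thus all $M$ intervals are disjoint modulo $g$.

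Put $k_i=in+p_i$ and $k_i'=in+p_i'$, so that $0<k_1<k_1'\leq k_2<k_2'\leq\cdots$. Let $\tau$ be the sequence with $(f_1,g_1)=(n,g)$ whose positive jumps are the numbers $k_i'$, as follows. For $i\leq m+1$, the first entry drops from $c_{i-1}$ to $c_i$. At the other $\Omega(b)$ jumps, the second entry is multiplied by the prime factors of $b$, one at a time. Then $\tau$ is a type. By \eqref{gamma}, each pair $(k_i,k_i')$ satisfies \eqref{need} for an order of this type. Indeed, for $i\leq m+1$ only the left side is zero, and for $i>m+1$ the two sides have different dimensions over $\FF_q$.

Let $\gamma=k_M'+1$, and let $\Ha$ be the intersection of the maximal orders in the finite tree $\Ma(\tau)\cap\Wa(\gamma+n,\gamma+n,\gamma)$. By Theorem \ref{main}(3), this tree is $\Sa(\Ha)$. Suppose that $\Ha$ is the intersection of a finite set $X$. The branch of an intersection of two maximal orders is a path, so $|X|\geq3$. Take a normal form of $X$, and put $R=R(Z_X)$.

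For $1\leq h\leq\gamma$, the profile of $\Sa(\Ha)$ has $N(w,h)\neq0$ for at least two values of $w$. By \eqref{profile}, the non-zero value determines $f_h$, and the least gap between such $w$ is $g_h$. So \eqref{normal} and Theorem \ref{main}(4) show that $\tau(R)$ agrees with $\tau$ up to index $\gamma$. By \eqref{active}, each interval $[p_i,p_i')$ contains $r-1$ modulo $g$ for some $(z,r)\in Z_X$. Therefore $|X|-3\geq M$.
\end{proof}

This construction keeps $f_s<g_s$ after the first positive jump. The next lemma shows that a single vertex can account for all the jumps in the range $f_s\geq g_s$.

\begin{lemma}\label{one}
Let $R\subseteq B$ be an order, and let $Z=Z_0\cup\{(z,r)\}\subseteq\Sa(R)$, where $(z,r)$ has height $s\geq1$. Assume that
$$\dim E^{s-1}(Z_0)\leq n\quad\text{and}\quad E^{s-1}(Z)=\Gamma^{s-1}.$$
Then $z$ can be altered by an element of $\mm^{r-s+1}$ so that $(z,r)$ stays in $\Sa(R)$ and $E^k(Z)_k=\Gamma^k_k$ for $0\leq k<s$.
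\end{lemma}

\begin{proof}
Write $E^k=E^k(Z)$ and $G^k=G^k(R)$. Suppose that, for some $m$ with $0<m<s$, we have $E^m=\Gamma^m$, and $E^k_k=\Gamma^k_k$ for $m\leq k<s$. We obtain the same situation for a smaller $m\geq0$ by altering $z$ by an element of $\mm^{r-m}$, which does not change $E^k$ for $k\geq m$. Since we can start at $m=s-1$, this proves the lemma.

If $\Gamma^{m-1}=\Gamma^m$, then $E^{m-1}=\Gamma^{m-1}$ by (a) and (c), and no alteration is needed. Otherwise $m$ is a jump. Put $H=G^m$, $f=f_{m+1}$ and $g=g_{m+1}$. Every jump $j\leq m$ is a multiple of $f$. So $f\mid m$, and $G^{j+1}=H$ for $m-f\leq j<m$. For $m-f<j<m$ we have $\Gamma^j_j\subseteq E^j_j\subseteq\Gamma^m_j=0$. It therefore suffices to arrange that $E^{m-f}=C(H)$. Note that $C(H)\subseteq E^{m-f}\subseteq\Gamma^m$ in any case. Note also that $gn/f=\dim\Gamma^m\leq\dim E^{s-1}(Z_0)\leq n$, so $g\leq f$.

We make a random choice. For $m-f\leq j<m$, choose independent uniformly distributed elements $\xi_j\in H_{r-j-1}$, and let $y_j=\ell(\xi_j)$. Then $\omega_R(y_j)\geq r$. Replace $z$ by $z+\sum_jy_j$. By (a), the new $E^j$ depends only on the $\xi_i$ with $i\geq j$. Put $D=\dim H/\dim G^{m+1}\geq2$. We claim that each homogeneous $x\in\Gamma^m$ outside $C(H)$ satisfies
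\begin{equation}\label{prob}
\Pr\big(x\in E^{m-f}\big)\leq q^{-g}\,2^{1-\lceil D/2\rceil}.
\end{equation}

Let $d$ be the degree of $x$, which is a multiple of $f$. Fix $j$ and the $\xi_i$ with $i>j$, and put $z'=z+\sum_{i>j}y_i$. Consider the lattices
\begin{align*}
P&=\{b\in\mm^{d+1}\ :\ \omega_{Z_0}(b)\geq d-j,\ \ [b,z']\in\mm^{d+r-j-1}\},\\
Q&=\{b\in P\ :\ [b,z']\in\mm^{d+r-j}\}.
\end{align*}
Suppose that two choices $\xi_j$ and $\xi_j'$, with best lifts $y_j$ and $y_j'$, both give $x\in E^j$. Let $a$ and $a'$ be lifts of $x$ that show this, and put $b=a-a'$. Since $[b,y_j']\in\mm^{d+r-j}$, subtracting the two conditions gives
$$[b,z']+[a,y_j-y_j']\in\mm^{d+r-j}.$$
Hence $b\in P$, and $[x,\xi_j-\xi_j']$ lies in the image of $P/Q$ in $\Bg_{d+r-j-1}$ under $[\,\cdot\,,z']$. So the conditional probability that $x\in E^j$ is at most $[P:Q]\,q^{-u_j}$, where $u_j=\dim_{\FF_q}[x,H_{r-j-1}]$.

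We estimate $[P:Q]$ one degree at a time. Put $Z'=Z_0\cup\{(z',r)\}$. For $l>j$ we have
$$\mathrm{gr}_{d+l-j}Q=E^l(Z')_{d+l-j},\qquad\mathrm{gr}_{d+l-j}P\subseteq E^{l+1}(Z')\cap E^l(Z_0).$$
For $l\geq s$ the two graded pieces coincide, as $E^l(Z')=E^l(Z_0)$. For $l<m$ both vanish, since $E^{l+1}(Z')\subseteq\Gamma^m$ and $f\nmid d+l-j$. Put $F^l=E^l$ for $m\leq l<s$, and $F^s=E^{s-1}(Z_0)$. This increasing chain does not depend on the random choices, and
$$\log_q[P:Q]\leq c_j:=\sum_{l=m}^{s-1}\dim_{\FF_q}\big(F^{l+1}_{d+l-j}/F^l_{d+l-j}\big).$$
Each $F^l$ contains $\Gamma^m$, so $g(F^l)$ divides $f$. Summing over the $f$ values of $j$ and using \eqref{period}, we get
$$\sum_jc_j=\frac fn\big(\dim F^s-\dim\Gamma^m\big)\leq f-g.$$

The kernel of $[x,\cdot\,]$ on $H$ is a proper subalgebra of $H$ containing $G^{m+1}$. Its dimension is $D'fn/g$ for a proper divisor $D'$ of $D$. By \eqref{period}, any $g$ consecutive numbers $u_j$ add up to $(D-D')f\geq\lceil D/2\rceil f$. As $g\leq f$, we get $\sum_ju_j\geq\lceil D/2\rceil f$. Now $x\in E^{m-f}$ implies $x\in E^j$ for all the values of $j$ considered. Multiplying the conditional probabilities gives the bound $q^{f-g-\lceil D/2\rceil f}$, and \eqref{prob} follows.

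Let $J$ be the index of the group of non-zero homogeneous elements of $C(H)$ in that of $\Gamma^m$. The event $x\in E^{m-f}$ depends only on the coset of $x$, and there are $J-1$ cosets to exclude. Write $D=D_1D_2$, with $D_1=f(H)/f$ and $D_2=g/g(H)$. By Lemma \ref{cent},
$$J=D_1\,\frac{q^g-1}{q^{g/D_2}-1}.$$
If $D_2=1$, then $J=D\leq2^{\lceil D/2\rceil}$. If $D_2\geq2$, then $J\leq2^{D_1-1}q^g$ and $D_1\leq D/2$. In both cases $J\leq q^g2^{\lceil D/2\rceil-1}$. By \eqref{prob}, we have $E^{m-f}=C(H)$ with positive probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thtu}]
Write $\nu=\nu(n)$. We first show that $t(B)\geq5$. The window $\Wa(\rho,\rho,\rho)$, with $\rho=n+1$, is a ball of radius $\rho$ in $\Ta$, and it is a branch. Suppose that the intersection of its maximal orders is the intersection of a set $X$ of four of them. In a normal form of $X$, the ball has an axis of length $\alpha+\beta$ and maximal height $\gamma$. So $\alpha=\beta=\gamma=\rho$, and the ball contains $V_{\zeta_n}^{[\rho]}$ and $V_\pi^{[\rho]}$. By \eqref{normal}, every $a\in R(Z_X)$ with $v(a)<n$ has a central leading term. However, $Z_X$ is a single pair $(z,r)$, so $R(Z_X)\supseteq\Oo_L$ for a maximal subfield $L$ of $B$ containing $z$. The ring $\Oo_L$ contains a unit with residue outside $\FF_q$, or an element $a$ with $0<v(a)<n$. This is a contradiction.

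If $\nu\geq2$, remove two prime factors from a divisor of $n^2$ that attains the maximum defining $\nu$. Proposition \ref{lower} applies to the result, and gives $t(B)\geq\nu+2$. This completes the lower bound.

For the upper bound, take a finite set $X$ in normal form. Put $R=R(Z_X)$ and $G^h=G^h(R)$. We look for $Z\subseteq\Sa(R)\cap\Wa$ with $|Z|\leq\nu+2$ and $\Ha(Z)=\Ha(Z_X)$.

For $1\leq h\leq\gamma$, call a degree $w$ \emph{visible} at height $h$ if \eqref{window} holds. Degree $0$ is visible. As $\alpha\geq\beta$, if some non-zero multiple of $g_h$ is visible, then so is $-g_h$. We choose at most two \emph{candidates} of height $h$: first a generator of the group $(G^h_0)^*$, and then, if $-g_h$ is visible, a non-zero element of $G^h_{-g_h}$. They generate a subalgebra $\tilde G^h$ that contains $G^h_w$ for all visible $w$. It equals either $G^h$ or $\Kg[G^h_0]$, and it grows as $h$ decreases.

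It suffices to find $Z\subseteq\Sa(R)\cap\Wa$ of the required size with
\begin{equation}\label{goal}
\tilde G^h\subseteq G^h(R(Z))\quad\text{for }1\leq h\leq\gamma.
\end{equation}
Indeed, $\Ha(Z)\supseteq\Ha(Z_X)$, so the branch of the first order lies in the branch of the second. If \eqref{goal} holds, these finite branches have the same profile, namely $N(w,h)=|G^h_w|-1$ for visible $w$. So they are equal, and the orders coincide.

Go through the candidates from height $\gamma$ down to height $1$, discarding each one that lies in the subalgebra generated by the previous ones. Let $x_1,\dots,x_M$ be those that remain, with heights $h_1\geq\dots\geq h_M$. Let $H^i$ be the subalgebra generated by $x_1,\dots,x_i$. The pair $(\ell(x_i),\deg x_i+h_i)$ has height $h_i$ and lies in $\Sa(R)\cap\Wa$. These $M$ pairs satisfy \eqref{goal}, so we can assume that $M\geq\nu+3$.

Let $Z_0$ consist of the first $\nu+1$ pairs. The dimension of $H^{\nu+1}$ is a divisor of $n^2$ with more than $\nu$ prime factors, so it is at least $n$. We choose a height $s$ and one more pair $(z,r)$ as follows.
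\begin{itemize}
\item If $h_{\nu+2}>h_{\nu+3}$, put $s=h_{\nu+2}$, and let $(z,r)$ be pair number $\nu+2$. Here $\tilde G^s=H^{\nu+2}$ has dimension greater than $n$.
\item If $h_{\nu+2}=h_{\nu+3}$, then $h_{\nu+1}>h_{\nu+2}$ and $x_{\nu+2}$ has degree $0$. Put $s=h_{\nu+1}$ and $(z,r)=(1,s)$. Here $\tilde G^s=H^{\nu+1}$ has dimension at least $n$, and it does not contain $\FF_{q^n}$.
\end{itemize}
In both cases $\tilde G^s\neq\Kg[G^s_0]$, so $\tilde G^s=G^s$. Thus all the pairs in $Z=Z_0\cup\{(z,r)\}$ have height at least $s$, and their leading terms generate $G^s$. By (a) and (c), we get $E^{s-1}(Z)=\Gamma^{s-1}$. Furthermore $E^{s-1}(Z_0)\subseteq C(H^{\nu+1})$, which has dimension at most $n$.

Alter $z$ as in Lemma \ref{one}. This does not change its foot or its height. By (b) and (c), $\mathrm{gr}_kR(Z)=\Gamma^k_k=\mathrm{gr}_kR$ for $0\leq k<s$. Since $R\subseteq R(Z)$, we get $R+\mm^s=R(Z)+\mm^s$, which gives \eqref{goal} for $h\leq s$. For $h>s$ it holds because $Z_0$ contains all the pairs with $h_i>s$. Together with the base vertices we have used at most $\nu+5$ maximal orders.
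\end{proof}

\section{Further consequences and examples}\label{s6}

\begin{example}\label{exL}
Let $L\subseteq B$ be a subalgebra with ramification index $e$ and residual degree $f$, and put $e'=n/e$. Write $\Oo_L=\Oo_F[\pi_L]$, where $F/K$ is unramified of degree $f$ and $v(\pi_L)=e'$. The leading terms of the elements of $L$ span a subalgebra $\mathrm{gr}\,L$ of $\Bg$, of dimension $ef=\dim_KL$. For $s>e'$, the algebra $G^s(\Oo_L)$ lies between $\mathrm{gr}\,C$ and $C(\mathrm{gr}\,L)$, where $C$ is the centralizer of $L$ in $B$. These two have the same dimension, so all three are equal. For $1\leq s\leq e'$ the same argument applies to $F$, because $\Oo_L+\mm^s=\Oo_F+\mm^s$. By Lemma \ref{cent},
$$(f_s,g_s)=(n,f)\quad\text{for }1\leq s\leq e',\qquad(f_s,g_s)=(e',f)\quad\text{for }s>e'.$$
The words of the model whose digits all lie in $\FF_{q^{e'}}$ form the $f$-th subdivision of the regular tree of valency $q^{e'}+1$. At each of its branching vertices, the other $q^n-q^{e'}$ digits start a rose of radius $e'$, which branches fully every $f$ steps. This recovers \cite[Theorem 2.2]{AA} and the shape of the roses. In particular $\Sa(\Oo_F)\cong\Ta/f$.
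\end{example}

\begin{proof}[Proof of Theorem \ref{thdiv}]
Write $\Oo_L=\Oo_F[\pi_L]$, where $F/K$ is unramified of degree $f$ and the uniformizer $\pi_L$ normalizes $F$ \cite[\S14]{Reiner}. If $\Sa(\Oo_L)$ has an edge at a vertex $V$, then $\Oo_F$ stabilizes a line in the $\FF_{q^n}$-plane $\Lambda_V/\Lambda_V\pi$. So $\FF_{q^f}$ embeds into $\FF_{q^n}$. This proves (1).

Assume that $f\mid n$. By the Skolem-Noether theorem we can take $F\subseteq B$, so that $\Sa(\Oo_F)\cong\Ta/f$. We call its vertices of valency $q^n+1$ nodes. The element $\pi_L$ acts on this tree. For a vertex $V$, let $\pi^i$ and $\pi^j$, with $i\leq j$, be the elementary divisors of $\pi_L\Lambda_V$ relative to $\Lambda_V$. Then $j-i$ is the distance from $V$ to $\pi_LV$. Comparing volumes, and using $\pi_L^e\in\pi_K\Oo_L^*$, we get $i+j=2n/e$. As $\pi_L\in\Da_V$ means $i\geq0$, the branch $\Sa(\Oo_L)$ consists of the vertices of $\Sa(\Oo_F)$ that $\pi_L$ moves by at most $2n/e$.

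Since $\pi_L^e$ fixes every vertex of $\Sa(\Oo_L)$, the element $\pi_L$ has bounded orbits. So it either fixes a node or interchanges two consecutive nodes. In the second case it moves each vertex by twice its distance to the midpoint of these nodes, and (2) follows.

Suppose that $\pi_L$ fixes a node $V$. Then $V\in\Sa(\Oo_L)$, the number $e'=n/e$ is an integer, and $\phi(u)=\pi_Lu\pi^{-e'}$ is a $\sigma^{e'}$-semilinear bijection of $\Lambda_V/\Lambda_V\pi$. On this plane $\pi_L$ acts as zero, while $\Oo_F$ stabilizes every line. So $\Oo_L$ acts by scalars, and $\phi^e$, which is the action of the unit $\pi_L^e\pi_K^{-1}$, is a scalar. This scalar commutes with $\phi$, so it is fixed by $\sigma^{e'}$. Norms of finite fields are surjective, so we can rescale $\phi$ to get $\phi^e=1$. By Galois descent, $\phi$ then fixes a basis.

Hence $\pi_L$ fixes two neighbors of $V$, and therefore the next node in each of these directions. Repeating the argument, we find a doubly infinite path in $\Sa(\Oo_L)$. Then $L$ is conjugate to an algebra of diagonal matrices, so it embeds into $B$, contrary to the hypothesis.
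\end{proof}

If $L$ is a maximal subfield, then $ef=2n$. The branch is a vertex when $e$ is odd, and a path of length $2n/e$ when $e$ is even. Thus the intermediate field required in \cite[Theorem 1.1]{AA} is unnecessary, as also follows from \cite{Xie} when $L$ is separable.

Theorem \ref{main} classifies branches up to automorphisms of $\Ta$. In the tame case the same methods also control conjugacy.

\begin{proposition}
Assume that the residue characteristic $p$ does not divide $n$. For every order $R\subseteq B$ there is $u\in1+\mm$ such that $\Sa(uRu^{-1})$ consists of the words $(x_k)_{k<r}$ with $x_k\bar\pi^k\in G^{r-k}(R)$ for all $k<r$. In particular, the branches $\Sa(R)$ of a given type fall into finitely many conjugacy classes.
\end{proposition}

\begin{proof}
We work in $B^*/\pi_K^{\ZZ}=(1+\mm)\rtimes M$, where $M$ is the group of monomials $\hat x\pi^k$. Its order $n(q^n-1)$ is prime to $p$. Let $A_s$ be the image of $A_s(R)$, and let $A_\infty=\bigcap_sA_s$. By compactness, $A_\infty$ and $A_s$ have the same image in $M$ for large $s$. By the Schur-Zassenhaus theorem, we can choose a complement to the normal pro-$p$ subgroup $A_\infty\cap(1+\mm)$ in $A_\infty$, and enlarge it successively to complements $M_s\subseteq A_s$, with $M_{s+1}\subseteq M_s$. By the same theorem, $uM_0u^{-1}=M$ for some $u\in1+\mm$. Conjugation by $u$ does not change leading terms, so the monomials are best lifts for $uRu^{-1}$, and Lemma \ref{digits} applies. The last assertion holds because $\Bg$ has finitely many subalgebras.
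\end{proof}

\begin{example}
Let $B$ be a quaternion algebra. A type starts at $(2,1)$, and its possible jumps are the following:
$$\begin{array}{ll}
(2,1)\to(2,2)&\text{at an even }s,\\
(2,1)\to(1,1),\quad(2,1)\to(1,2),\quad(2,2)\to(1,2)\qquad&\text{at an odd }s,\\
(1,1)\to(1,2)&\text{at any }s.
\end{array}$$
So every branch is described by a window and at most two jumps.
\end{example}

\begin{example}
Consider a branch of diameter $4$. By \eqref{profile}, the number of edges at its center that start a path of length $2$ is either $2$, or $q^f+1$ for a divisor $f$ of $n$. For the quaternion division algebra over $\mathbb Q_2$ this allows $2$, $3$ and $5$, but not $4$. This accounts for the tree in \cite[Figure 7E]{AA}, which is shown there not to be a branch.
\end{example}

\begin{thebibliography}{99}

\bibitem{AA} M.~Arenas and L.~Arenas-Carmona, \emph{Branches on division algebras}, arXiv:1712.03629.

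\bibitem{Eichler} L.~Arenas-Carmona, \emph{Eichler orders, trees and representation fields}, Int. J. Number Theory \textbf{9} (2013), 1725--1741.

\bibitem{BK} C.~J.~Bushnell and P.~C.~Kutzko, \emph{The admissible dual of $\mathrm{GL}(N)$ via compact open subgroups}, Ann. of Math. Studies 129, Princeton University Press, 1993.

\bibitem{Corwin} L.~Corwin, \emph{Approximation of prime elements in division algebras over local fields and unitary representations of the multiplicative group}, Pacific J. Math. \textbf{130} (1987), no.~2.

\bibitem{Boly} Y.~El Maazouz, G.~Nebe and M.~Stanojkovski, \emph{Bolytrope orders}, arXiv:2111.11244.

\bibitem{LS} B.~Linowitz and T.~R.~Shemanske, \emph{Local selectivity of orders in central simple algebras}, arXiv:1204.2526.

\bibitem{Reiner} I.~Reiner, \emph{Maximal orders}, Academic Press, 1975.

\bibitem{Serre} J.-P.~Serre, \emph{Trees}, Springer, 1980.

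\bibitem{TW} J.-P.~Tignol and A.~R.~Wadsworth, \emph{Value functions on simple algebras, and associated graded rings}, Springer, 2015.

\bibitem{Tu} F.-T.~Tu, \emph{On orders of $M(2,K)$ over a non-Archimedean local field}, Int. J. Number Theory \textbf{7} (2011), 1137--1149.

\bibitem{Xie} J.~Xie, \emph{Geometric classification of types for supercuspidal representations of inner forms of $\mathrm{GL}_N$}, arXiv:2612.18342.

\end{thebibliography}

\end{document}
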